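\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\newcommand{\GP}{\mathscr{GP}}
\newcommand{\GI}{\mathscr{GI}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\sgp}{{}^{\perp_\infty}\Lambda}
\newcommand{\sgi}{\omega^{\perp_\infty}}

\begin{document}

\title{\Large\bf Virtual Gorensteinness implies weak Gorensteinness:\\ a proof from the definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of W.~Li's theorem that, over a virtually Gorenstein Artin algebra, each semi-Gorenstein-projective module, finitely generated or not, is Gorenstein projective. The same argument gives the Gorenstein injective counterpart, and hence weak Gorensteinness on both sides. The main observation is that the product of the shifts of a projective resolution of such a module, taken modulo their direct sum, is a complete projective resolution. Only textbook homological algebra is used.
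\end{abstract}

\section{Introduction}

We fix an Artin algebra $\Lambda$ with radical $J$ over a commutative Artin ring $R$. Modules are right $\Lambda$-modules unless stated otherwise, and they need not be finitely generated. The functors $\Hom$, $\otimes$, $\Ext$ and $\Tor$ are taken over $\Lambda$. Put $D=\Hom_R(-,\mathbb E)$, where $\mathbb E$ is the injective envelope of $R/\operatorname{rad}R$, and let $\omega$ be the bimodule $D\Lambda$. For a class $\mathscr C$ of modules, $\mathscr C^\perp$ consists of the modules $X$ with $\Ext^1(\mathscr C,X)=0$, and $\mathscr C^{\perp_\infty}$ of those with $\Ext^i(\mathscr C,X)=0$ for all $i\ge1$. The classes ${}^\perp\mathscr C$ and ${}^{\perp_\infty}\mathscr C$ are defined with $X$ in the first variable.

\begin{defn}[\cite{EJ}]
An exact complex $Q$ of projective modules is a \emph{complete projective resolution} if $\Hom(Q,P)$ is exact for each projective $P$. An exact complex $E$ of injective modules is a \emph{complete injective resolution} if $\Hom(I,E)$ is exact for each injective $I$. The images of the differentials in such complexes form the classes $\GP$ of \emph{Gorenstein projective} and $\GI$ of \emph{Gorenstein injective} modules, respectively.
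\end{defn}

The inclusions $\GP\subseteq\sgp$ and $\GI\subseteq\sgi$ follow at once. In general they are strict; see \cite{RZ}.

\begin{defn}[\cite{RZ}]
The members of $\sgp$ are called \emph{semi-Gorenstein-projective}. The algebra $\Lambda$ is \emph{weakly Gorenstein} if, over both $\Lambda$ and $\Lambda^{\rm op}$, each finitely generated semi-Gorenstein-projective module is Gorenstein projective.
\end{defn}

\begin{defn}[\cite{BR,Bel}]
The algebra $\Lambda$ is \emph{virtually Gorenstein} if the classes $\GP^\perp$ and ${}^\perp\GI$ coincide.
\end{defn}

In connection with a question of Ringel and Zhang \cite[Question 9.2]{RZ}, Li \cite[Theorems 1.7 and 3.8]{Li} obtained the following result. Our purpose is to give a simpler proof of it (see Theorem \ref{main}).

\begin{thm}\label{intro}
If $\Lambda$ is virtually Gorenstein, then $\sgp=\GP$ and $\sgi=\GI$, and $\Lambda$ is weakly Gorenstein.
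\end{thm}

One consequence is the Strong Nakayama Conjecture for these algebras (see Corollary \ref{snc}).

Li's proof rests on the structure theory of virtually Gorenstein algebras. It describes ${}^\perp\GI$ by transfinite filtrations, using a cotorsion pair of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}. It then takes finitely generated approximations of the simple modules from Beligiannis \cite[Theorem 8.2]{Bel}, and passes to finite filtrations in order to bound injective dimensions. The projective statement is deduced from the left-right symmetry of virtual Gorensteinness \cite[Theorem 8.7]{Bel} and a purity argument.

A closely related finiteness theorem is due to Beligiannis and Krause \cite[Theorem 1]{BK}: $\Lambda$ is virtually Gorenstein exactly when the thick subcategory generated by $\Lambda$ and $\omega$ is contravariantly finite among finitely generated modules. Its proof uses compact objects in triangulated categories. Chen and Xi \cite{CX} applied it to the Nakayama Conjecture, and Dey, Liu and Lu \cite{DLL} characterized weak Gorensteinness through the same subcategory.

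We use none of these results. The class $\W=\GP^\perp={}^\perp\GI$ is closed under products because it is a right orthogonal class, and under direct sums because it is a left orthogonal class. If $M\in\W$ is semi-Gorenstein-projective, then the module
\[
\prod_{n\ge0}\Omega^nM\Big/\bigoplus_{n\ge0}\Omega^nM
\]
formed from its syzygies lies in both $\W$ and $\GP$. It is therefore projective, and this forces $M$ to be projective. We carry this out in Section 2. In Section 3, a countable sequence of universal extensions reduces the theorem to this case.

Comparing the direct sum with the product of shifted resolutions is an idea that Rickard used for the finitistic dimension \cite[Theorem 4.3]{Ric}. What is new here, as far as we know, is its use to produce complete resolutions in $\W$, which removes the need for any finiteness theorem. The injective half of the resulting Theorem \ref{key} is \cite[Lemma 3.3]{Li}, with a different proof. The methods of Section 3 are standard and are credited there.

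We close the introduction with the textbook facts that will be needed; see \cite{AF,ARS} for background. They hold on either side for any Artin algebra.

\begin{itemize}
\item[(F1)] Flat modules and products of projective modules are projective. Each projective module is a summand of a product of copies of $\Lambda$, since the pure inclusion $\Lambda^{(S)}\subseteq\Lambda^S$ has flat cokernel and so splits. Each injective module is a summand of a direct sum of copies of $\omega$.

\item[(F2)] The functor $D$ is exact and faithful, and $\Ext^i(-,\Lambda)\cong D\Tor_i(-,\omega)$ for $i\geq0$. Hence, by (F1), an exact complex $Q$ of projectives is a complete projective resolution as soon as $\Hom(Q,\Lambda)$, or equivalently $Q\otimes\omega$, is exact. An exact complex $E$ of injectives is a complete injective resolution as soon as $\Hom(\omega,E)$ is exact.

\item[(F3)] On each side, $\omega$ has a resolution by finitely generated projectives. So $\Tor_i(-,\omega)$ commutes with products and $\Ext^i(\omega,-)$ commutes with direct sums.

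\item[(F4)] Let $n\ge1$. If $\Tor_n(M,\Lambda/J)=0$, then $\pd M<n$. If $\Ext^n(\Lambda/J,M)=0$, then $\id M<n$.
\end{itemize}

\section{A criterion for projectivity and injectivity}

From now on $\Lambda$ is virtually Gorenstein, and $\W=\GP^\perp={}^\perp\GI$. In this section we determine the modules of $\W$ that lie in $\sgp$ or in $\sgi$. We write $\Omega^iX$ and $\Omega^{-i}X$ for the syzygies and cosyzygies of $X$ in chosen resolutions, with $\Omega^0X=X$.

\begin{lem}\label{closure}
The class $\W$ contains the projective and the injective modules, and is closed under direct sums and products. If two terms of a short exact sequence lie in $\W$, so does the third. In particular, $\W$ is closed under syzygies and cosyzygies.
\end{lem}

\begin{proof}
Dimension shifting along complete resolutions gives $\GP^\perp=\GP^{\perp_\infty}$ and ${}^\perp\GI={}^{\perp_\infty}\GI$. The first class contains the injectives and is closed under products, extensions and cokernels of monomorphisms. The second contains the projectives and is closed under direct sums and kernels of epimorphisms.
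\end{proof}

\begin{nota}
The \emph{reduced product} of a sequence $(X_n)_{n\ge0}$ of modules or abelian groups is
\[
[X_n]=\prod_{n\ge0}X_n\Big/\bigoplus_{n\ge0}X_n .
\]
This is an exact functor of the sequence, and $[X_n]=0$ if and only if $X_n=0$ for $n\gg0$.
\end{nota}

\begin{lem}\label{reduced}
For a finitely generated left, respectively right, module $Y$, there are natural isomorphisms
\[
[X_n]\otimes Y\cong[X_n\otimes Y],\qquad [\Hom(Y,X_n)]\cong\Hom(Y,[X_n]).
\]
If all $X_n$ are projective, or all are injective, or all lie in $\W$, then the same is true of $[X_n]$.
\end{lem}

\begin{proof}
The canonical maps from left to right are bijective for $Y=\Lambda$, hence for every $Y$ by taking a finite presentation. If all $X_n$ are projective, then $[X_n]\otimes-$ is exact on finitely generated modules, so $[X_n]$ is flat and thus projective. If all $X_n$ are injective, then $\Hom(-,[X_n])$ is exact on finitely generated modules, and Baer's criterion applies. The assertion about $\W$ follows from Lemma \ref{closure}.
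\end{proof}

The next theorem is the main step. Its proof applies one formula to the three modules $\Lambda$, $\omega$ and $\Lambda/J$.

\begin{thm}\label{key}
Let $M\in\W$.
\begin{itemize}
\item[$(1)$] If $M\in\sgp$, then $M$ is projective.
\item[$(2)$] If $M\in\sgi$, then $M$ is injective.
\end{itemize}
\end{thm}

\begin{proof}
(1). Let $(P,d)$ be a projective resolution of $M$, with $P_j=0$ for $j<0$. Define a complex $Q$ of projective modules by
\[
Q_i=[P_{n+i}]\qquad(i\in\mathbb Z),
\]
with differentials $[d_{n+i}]$. For a finitely generated left module $Y$, Lemma \ref{reduced} gives $H_i(Q\otimes Y)\cong[H_{n+i}(P\otimes Y)]$. Therefore
\begin{equation}\label{test}
Q\otimes Y\text{ is exact}\iff\Tor_n(M,Y)=0\text{ for }n\gg0 .
\end{equation}

The right-hand condition holds for $Y=\Lambda$, and it holds for $Y=\omega$ because $M\in\sgp$. By (F2), $Q$ is a complete projective resolution. So the modules $C_i=\im(Q_i\to Q_{i-1})$ lie in $\GP$. They also lie in $\W=\GP^\perp$, because $C_i=[\im d_{n+i}]$ and each $\im d_j$ is zero or a syzygy of $M$. Hence all the sequences
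\[
0\longrightarrow C_{i+1}\longrightarrow Q_i\longrightarrow C_i\longrightarrow0
\]
split, and $Q\otimes\Lambda/J$ is exact. Now \eqref{test} and (F4) show that $t=\pd M$ is finite.

If $t\ge1$, then $\Omega^tM$ is projective, so $\Ext^1(\Omega^{t-1}M,\Omega^tM)\cong\Ext^t(M,\Omega^tM)=0$ by (F1). This makes $\Omega^{t-1}M$ a summand of $P_{t-1}$, contrary to $\pd M=t$. Thus $M$ is projective.

(2). Let $I$ be an injective resolution of $M$, and define a complex $E$ of injective modules by $E^i=[I^{n+i}]$. As before, for a finitely generated right module $Y$,
\[
\Hom(Y,E)\text{ is exact}\iff\Ext^n(Y,M)=0\text{ for }n\gg0 .
\]
The cases $Y=\Lambda$ and $Y=\omega$ show that $E$ is a complete injective resolution. The images of its differentials lie in $\GI$. Being reduced products of cosyzygies of $M$ and zero modules, they also lie in $\W={}^\perp\GI$. So $E$ is split exact, and the case $Y=\Lambda/J$ shows that $t=\id M$ is finite. If $t\ge1$, then $\Ext^1(\Omega^{-t}M,\Omega^{-(t-1)}M)\cong\Ext^t(\Omega^{-t}M,M)=0$ by (F1). Then $\Omega^{-(t-1)}M$ is injective, contrary to $\id M=t$.
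\end{proof}

\section{Virtual Gorensteinness implies weak Gorensteinness}

One more lemma is needed. It is a weak form of the approximations that Beligiannis and Reiten \cite{BR} constructed over arbitrary Artin algebras. To keep the argument self-contained we prove it directly, using iterated universal extensions as in Eklof and Trlifaj \cite{ET}, together with Salce's pullback and pushout argument \cite{Sal}.

\begin{lem}\label{approx}
Every module $M$ fits into exact sequences
\begin{itemize}
\item[$(1)$] $0\to M\to W\to G\to0$ with $W\in\W$ and $G\in\sgp$;
\item[$(2)$] $0\to H\to W'\to M\to0$ with $W'\in\W$ and $H\in\sgi$.
\end{itemize}
\end{lem}

\begin{proof}
(1). Put $U=\prod_{i\ge0}\Omega^{-i}\Lambda$. Then $U\in\W$ and $\Ext^1(-,U)\cong\prod_{i\ge1}\Ext^i(-,\Lambda)$. Start with an exact sequence $0\to M\to W_0\to X_0\to0$ in which $W_0$ is injective. Given $0\to M\to W_n\to X_n\to0$ with $W_n\in\W$, put $A=\Ext^1(X_n,U)$ and let
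\[
0\longrightarrow U^A\longrightarrow X_{n+1}\xrightarrow{\ p_n\ }X_n\longrightarrow0
\]
represent the element $(a)_{a\in A}$ of $\Ext^1(X_n,U^A)\cong\prod_{a\in A}\Ext^1(X_n,U)$. The connecting map $\Hom(U^A,U)\to\Ext^1(X_n,U)$ sends the $a$-th projection to $a$, so it is onto. Hence $\Ext^1(p_n,U)=0$, and (F2) gives $\Tor_i(p_n,\omega)=0$ for all $i\ge1$. Pulling back along $p_n$ yields $0\to M\to W_{n+1}\to X_{n+1}\to0$. The map $W_{n+1}\to W_n$ is onto with kernel $U^A$, so $W_{n+1}\in\W$.

All transition maps are onto. Thus $W=\varprojlim W_n$ and $G=\varprojlim X_n$ fit into an exact sequence $0\to M\to W\to G\to0$, and we have the usual exact sequences
\[
0\to W\to\prod W_n\to\prod W_n\to0,\qquad
0\to G\to\prod X_n\xrightarrow{\,1-p\,}\prod X_n\to0,
\]
where $p=\prod p_n$. The first shows that $W\in\W$. By (F3), $\Tor_i(1-p,\omega)$ is the identity for all $i\ge1$. So the second gives $\Tor_i(G,\omega)=0$ for all $i\ge1$, that is, $G\in\sgp$.

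(2). Put $V=\bigoplus_{i\ge0}\Omega^i\omega\in\W$, and start with $0\to X_0\to W_0\to M\to0$, where $W_0$ is projective. Given $0\to X_n\to W_n\to M\to0$ with $W_n\in\W$, put $B=\Ext^1(V,X_n)$ and let
\[
0\longrightarrow X_n\xrightarrow{\ j_n\ }X_{n+1}\longrightarrow V^{(B)}\longrightarrow0
\]
represent $(b)_{b\in B}$. Then $\Ext^1(V,j_n)=0$, that is, $\Ext^i(\omega,j_n)=0$ for all $i\ge1$. Pushing out along $j_n$ yields $0\to X_{n+1}\to W_{n+1}\to M\to0$ with $W_{n+1}/W_n\cong V^{(B)}$, so $W_{n+1}\in\W$. The direct limits $H=\varinjlim X_n$ and $W'=\varinjlim W_n$ fit into $0\to H\to W'\to M\to0$ and into
\[
0\to\bigoplus W_n\to\bigoplus W_n\to W'\to0,\qquad
0\to\bigoplus X_n\xrightarrow{\,1-j\,}\bigoplus X_n\to H\to0,
\]
where $j=\bigoplus j_n$. Hence $W'\in\W$. By (F3), $\Ext^i(\omega,1-j)$ is the identity for all $i\ge1$, so $H\in\sgi$.
\end{proof}

Theorem \ref{intro} now follows by a familiar splicing argument (compare \cite[Section 2.3]{BK}).

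\begin{thm}\label{main}
For a virtually Gorenstein Artin algebra $\Lambda$ we have $\sgp=\GP$ and $\sgi=\GI$. Moreover, $\Lambda$ is weakly Gorenstein.
\end{thm}

\begin{proof}
Let $M\in\sgp$, and take $0\to M\to W\to G\to0$ as in Lemma \ref{approx}(1). Both end terms lie in $\sgp$, so $W\in\W\cap\sgp$. By Theorem \ref{key}(1), $W$ is projective. Repeat this with $G$ in place of $M$, and so on, and splice the resulting coresolution with a projective resolution of $M$. We obtain an exact complex of projectives in which all images lie in $\sgp$. It therefore stays exact under $\Hom(-,\Lambda)$, and $M\in\GP$ by (F2).

Let $M\in\sgi$. In the sequence $0\to H\to W'\to M\to0$ of Lemma \ref{approx}(2), the module $W'$ is injective by Theorem \ref{key}(2). Repeating with $H$ and splicing with an injective resolution of $M$, we obtain an exact complex of injectives in which all images lie in $\sgi$. Hence $M\in\GI$.

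It remains to treat a finitely generated semi-Gorenstein-projective left module $L$. By duality $DL\in\sgi$, so $DL$ is an image in a complete injective resolution $E$. The complex $DE$ is exact, and its terms are projective left modules by (F1). Since $\omega$ is finitely presented, $\omega\otimes DE\cong D\Hom(\omega,E)$, which is exact. By (F2) for $\Lambda^{\rm op}$, the complex $DE$ is a complete projective resolution, and $L\cong DDL$ is one of its images.
\end{proof}

Finally, we recover Li's application to the Strong Nakayama Conjecture \cite[Corollary 3.12]{Li}.

\begin{cor}\label{snc}
Over a virtually Gorenstein Artin algebra $\Lambda$, each nonzero module $M$ has $\Ext^i(M,\Lambda)\ne0$ for some $i\ge0$.
\end{cor}

\begin{proof}
If $M\in\sgp$, then $M$ embeds in a projective module by Theorem \ref{main}, hence in a product of copies of $\Lambda$. So $\Hom(M,\Lambda)\neq0$.
\end{proof}

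\end{document}
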